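\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cat}{\mathrm{cat}}
\newcommand{\RR}{\mathord{\mathbb{R}}}
\newcommand{\ZZ}{\mathord{\mathbb{Z}}}
\newcommand{\FF}{\mathord{\mathbb{F}}}

\title{The least dimension of a counterexample to Ganea's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space $X$ satisfies \emph{Ganea's conjecture} if $\cat(X\times S^n)=\cat(X)+1$ for all $n\ge 1$, where $\cat$ denotes the Lusternik-Schnirelmann category. The first counterexamples were found by Iwase, and the smallest one known so far, due to Stanley and Rodr\'iguez Ord\'o\~nez, has dimension seven. We prove that the least dimension of a counterexample is four. More precisely, for every $k\ge 2$ the least dimension of a counterexample of category $k$ is $\max\{4,2k-2\}$, and it is attained by a finite complex $X$ with $\cat(X\times S^n)=\cat(X)$ for all $n\ge 1$. For $k=2$ one cell in each dimension from $0$ to $4$ is enough. We also show that among simply-connected finite complexes the least dimension is exactly seven, and that the conjecture holds for all closed manifolds of dimension at most five.
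\end{abstract}
\maketitle

%==========================================================================
\section{Introduction}
%==========================================================================

Our general references are \cite{CLOT} for the Lusternik-Schnirelmann category and \cite{Wh} for classical homotopy theory. The category is normalized, so $\cat(X)\le m$ means that $X$ can be covered by $m+1$ open sets that are contractible in $X$.

The product inequality shows that $\cat(X\times S^n)$ equals either $\cat(X)$ or $\cat(X)+1$. Ganea \cite[Problem 2]{Ganea} asked whether the second value is always the right one. This is so for rational spaces by Jessup \cite{Jessup} and Hess \cite{Hess}, and also when the category is large compared with the dimension, see Strom \cite{Strom} and Vandembroucq \cite{Van}. The range obtained in \cite{Van} for $(r-1)$-connected complexes is $\dim(X)\le 2r\cdot\cat(X)-3$. In general the conjecture was disproved by Iwase \cite{Iw98}, whose smallest example has dimension ten. Later Stanley and Rodr\'iguez Ord\'o\~nez \cite{SR} found a counterexample of dimension seven. As far as we know, this has remained the record, and it was not known whether it can be lowered, even for simply-connected complexes.

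The purpose of this paper is to determine the dimension in which the conjecture first fails. The answer depends on whether a fundamental group is allowed. Let $\beta\colon S^3\to\Sigma\RR P^2$ be the suspension of the double covering, and glue $S^1\times S^3$ to $\Sigma\RR P^2$ along $\ast\times S^3$ by means of $\beta$. We will see that the resulting four-dimensional complex satisfies
$$\cat(X\times S^n)=\cat(X)=2\quad\text{for all } n\ge 1,$$
and that there are no counterexamples of dimension three or less. On the other hand, no simply-connected finite complex of dimension six or less is a counterexample. Note that for category two the range quoted above stops at dimension five.

In Section 2 we compare the sections of a fibration with the sections of its fibrewise stabilization. The main result there is Theorem \ref{thm:sections}, whose second part recovers a section from a stable one in the first dimension beyond the Freudenthal range. Section 3 has three subsections. In the first two we construct the examples and prove that the least dimension of a counterexample of category $k\ge 2$ is $\max\{4,2k-2\}$ (Theorem \ref{thm:main}). In particular, the range $\dim(X)\le 2\,\cat(X)-3$ is optimal for every category greater than two. The last subsection treats simply-connected complexes (Theorem \ref{thm:simply connected}) and closed manifolds.

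We work with compactly generated spaces. The letter $X$ always denotes a connected CW-complex with a base-point, and $n$ is a positive integer. We call $X$ a \emph{counterexample} if $\cat(X\times S^n)=\cat(X)<\infty$ for some $n$. A map and its homotopy class are denoted by the same symbol.

%==========================================================================
\section{Stabilization of sections}
%==========================================================================

We begin with the standard facts about the Ganea-Schwarz fibrations (see \cite{Schwarz} and \cite{CLOT}). Let $p_m\colon G_m(X)\to X$ be the fibrewise join of $m+1$ copies of the path fibration over $X$. Its fibre $F_m(X)$ is the join of $m+1$ copies of $\Omega X$. It is $(m-1)$-connected, and it is $2m$-connected if $X$ is simply-connected. We write $G_m$ and $F_m$ when $X$ is understood.
\begin{itemize}
\item[(G1)] A map from a paracompact space to $X$ lifts to $G_m$ if, and only if, its domain can be covered by $m+1$ open sets on which it is null-homotopic. Thus $\cat(X)\le m$ if, and only if, $p_m$ has a section.
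\item[(G2)] There are homotopy equivalences $G_{m+1}\simeq G_m\cup CF_m$ and $G_1\simeq\Sigma\Omega X$, and the latter identifies $p_1$ with the evaluation map.
\item[(G3)] For $m\ge 1$ the map $p_m$ is surjective on homotopy groups, so we may identify $\pi_*(F_m)$ with the kernel of $(p_m)_*$.
\end{itemize}
By splitting $\Omega X$ into components we see that $G_1$ is equivalent to a wedge of circles and of simply-connected suspensions. In particular, $\pi_1(G_1)$ is free.

A map between connected spaces is an \emph{$N$-equivalence} if it induces isomorphisms on $\pi_i$ for $i<N$ and an epimorphism on $\pi_N$. We need the following form of a classical lifting argument.

\begin{lemma}[{\cite[Proposition 2.4]{Pav}}]
\label{lem:comparison}
Let $E\to E'$ be a map of fibrations over $X$ that restricts to an $N$-equivalence of fibres, where $N\ge\dim(X)$. If $E'$ has a section, then so does $E$.
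\end{lemma}

Next we describe a variant of the fibrewise stabilization of Scheerer, Stanley and Tanr\'e \cite{SST}. Fix $n$. Given a space $F$, let $SF$ be its unreduced suspension, with poles $\mathbf 0$ and $\mathbf 1$, based at $\mathbf 0$. Define $R(F)$ as the space of paths in $\Omega^n(SF\wedge S^n)$ from the constant map to the map $y\mapsto\mathbf 1\wedge y$. Every point of $F$ determines a meridian from $\mathbf 0$ to $\mathbf 1$, and this gives a natural map $\varepsilon\colon F\to R(F)$. Once a base-point of $F$ is chosen, $\varepsilon$ is equivalent to the usual map $F\to\Omega^{n+1}\Sigma^{n+1}F$.

The functor $R$ is continuous and requires no base-point. Since fibrations over $X$ can be functorially replaced by fibre bundles, we may apply it fibrewise. For a fibration $E\to X$ with fibre $F$ we obtain a fibration $R_X(E)\to X$ with fibre $R(F)$, and a fibrewise map $\varepsilon\colon E\to R_X(E)$. The relation with products is the following (cf. \cite{SST}, \cite{Van}).

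\begin{proposition}
\label{prop:stable section}
Assume that $\cat(X\times S^n)\le m+1$ and that there is a map $G_m\to E$ of fibrations over $X$. Then $R_X(E)$ has a section.
\end{proposition}
\begin{proof}
Write $X\times S^n=U\cup V$, where $V$ is open and contractible in $X\times S^n$, and $U$ is a union of $m+1$ such sets. Choose closed sets $U'\subset U$ and $V'\subset V$ that still cover $X\times S^n$. By (G1) the projection $U\to X$ has a lifting $\lambda\colon U\to E$.

Let $S_XE$ be the fibrewise unreduced suspension of $E$, and let $e\colon X\times S^n\to S_XE$ send $(x,y)$ to the pole $\mathbf 1$ over $x$. Using a function that equals $1$ on $U'$ and is supported in $U$, we slide $e$ along the meridians through $\lambda$. This is a homotopy over $X$ from $e$ to a map $e'$ that takes the value $\mathbf 0$ on $U'$. Similarly, the projection $r\colon X\times S^n\to S^n$ is null-homotopic on $V$, so it is homotopic to a map $r'$ that sends $V'$ to the base-point. Therefore $e\wedge r$ is homotopic over $X$ to $e'\wedge r'$, which takes every point to the base-point of the corresponding fibre.

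Let $\Gamma$ be the space of sections of the fibrewise smash product of $S_XE$ with $S^n$. We have shown that the based map $S^n\to\Gamma$ given by $y\mapsto\mathbf 1\wedge y$ is freely null-homotopic. Hence it has a based null-homotopy, and this is precisely a section of $R_X(E)$.
\end{proof}

We can now prove the main theorem of this section. Its first part is the usual argument in the stable range, while the second part goes one dimension further.

\begin{theorem}
\label{thm:sections}
Assume that $\cat(X\times S^n)\le m+1$, and let $E\to X$ be a fibration with fibre $F$ that receives a fibrewise map from $G_m$. Then $E$ has a section in each of the following cases.
\begin{itemize}
\item[(1)] $F$ is $(c-1)$-connected for some $c\ge 2$, and $\dim(X)\le 2c-1$.
\item[(2)] $X$ is simply-connected, $\dim(X)\le 6$, $F$ is $2$-connected, $\pi_3(F)$ is finitely generated, and $\cat(E)\le 1$.
\end{itemize}
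\end{theorem}
\begin{proof}
Put $E'=R_X(E)$ and $F'=R(F)$. By Proposition \ref{prop:stable section} the projection $p'\colon E'\to X$ has a section $s$. In case (1) the map $F\to F'$ is a $(2c-1)$-equivalence by the Freudenthal theorem, so Lemma \ref{lem:comparison} applies.

In case (2) the map $F\to F'$ is only a $5$-equivalence. We are going to insert between $E$ and $E'$ a fibration that still has a section and whose fibre has the same fifth homotopy group as $F$. Write $\pi_3(F)=\bigoplus_i\ZZ/d_i$, with $d_i\ge 0$ and with generators $a_i$, and let
$$L=\bigoplus_{i<j}\ZZ/d_i\otimes\ZZ/d_j,$$
with the obvious generators $l_{ij}$. The kernel $N$ of $\pi_5(F)\to\pi_5(F')$ is the kernel of the first suspension $\pi_5(F)\to\pi_6(\Sigma F)$, because the later suspensions are isomorphisms. By the EHP-sequence \cite[Chapter XII]{Wh} it is generated by the Whitehead products $[a_i,a_j]$. Since $S^3$ is an H-space, we have $[a_i,a_i]=0$. Consequently there is an epimorphism
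$$w\colon L\to N,\qquad w(l_{ij})=[a_i,a_j].$$

The coordinates of $\pi_3(F')=\pi_3(F)$ define classes in $H^3(F';\ZZ/d_i)$. As $F'$ is $2$-connected, the only differential on these classes in the Serre spectral sequence is the transgression, and it vanishes because $p'$ has a section. Hence they extend to classes $y_i\in H^3(E';\ZZ/d_i)$. After replacing $y_i$ by $y_i-p'^*s^*y_i$ we have $s^*y_i=0$. The cup products $y_iy_j$ for $i<j$ define a map
$$\kappa\colon E'\to K(L,6).$$
Let $E''\to E'$ be the principal fibration induced by $\kappa$. Then $E''$ is a fibration over $X$, and its fibre $F''$ is the homotopy fibre of $\kappa|_{F'}$. The map $\kappa s$ is null-homotopic, so $E''\to X$ has a section. The map $\kappa\varepsilon$ is also null-homotopic, since products of classes of positive degree vanish in a space of category at most one. Thus $\varepsilon$ lifts to a fibrewise map $f\colon E\to E''$.

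We claim that $f\colon F\to F''$ induces isomorphisms on $\pi_i$ for $i\le 5$. This is clear for $i\le 4$. Since $\kappa$ consists of cup products, it is trivial on $\pi_6(F')$, and we get an exact sequence
$$0\longrightarrow L\stackrel{\partial}{\longrightarrow}\pi_5(F'')\longrightarrow\pi_5(F')\longrightarrow 0.$$
Let $i<j$. As $[a_i,a_j]$ vanishes in $F'$, the map $\varepsilon\circ(a_i,a_j)$ extends from $S^3\vee S^3$ to a map $g\colon S^3\times S^3\to F'$, and $f\circ(a_i,a_j)$ is a lifting of $g$ to $F''$ over $S^3\vee S^3$. The obstruction to extending this lifting over the top cell is an element of
$$H^6(S^3\times S^3,S^3\vee S^3;L)\cong H^6(S^3\times S^3;L)\cong L.$$
It corresponds to $\pm g^*\kappa=\pm l_{ij}$, and by the definition of the obstruction its image under $\partial$ is $\pm f_*[a_i,a_j]$. Therefore $f_*w(l_{ij})=\pm\partial(l_{ij})$. Since $w$ is onto, $f_*$ maps $N$ isomorphically onto $\partial(L)$, and the claim follows by the Five-lemma.

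It follows that $E$ and $E''$ have equivalent fibrewise fifth Postnikov approximations. In particular, the approximation $E^{[5]}\to X$ of $E$ has a section. The map $E\to E^{[5]}$ is a $6$-equivalence on fibres, so $E$ has a section by Lemma \ref{lem:comparison}.
\end{proof}

A few small cases are more easily handled by the following well-known property of category weight (see \cite{Rudyak}).

\begin{lemma}
\label{lem:weight}
If $p_m^*v=0$ for some non-zero cohomology class $v$ of $X$ with local coefficients, then $\cat(X\times S^n)\ge m+2$.
\end{lemma}
\begin{proof}
Otherwise we can choose $U$ and $V$ as in the proof of Proposition \ref{prop:stable section}. The class $v\times 1$ vanishes on $U$ by (G1), and the class $1\times[S^n]$ vanishes on $V$. Hence their product $v\times[S^n]$ is zero, which is false.
\end{proof}

Parts (3) and (4) of the next statement are the known ranges mentioned in the Introduction.

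\begin{corollary}
\label{cor:positive}
A complex $X$ of category $k$ satisfies Ganea's conjecture in each of the following cases:
\begin{itemize}
\item[(1)] $k\le 1$;
\item[(2)] $k=2$ and $\pi_1(X)$ is not free;
\item[(3)] $\dim(X)\le 2k-3$;
\item[(4)] $X$ is simply-connected and $\dim(X)\le 4k-3$;
\item[(5)] $\pi_1(X)$ is free and $\dim(X)\le 2k-1$.
\end{itemize}
\end{corollary}
\begin{proof}
The case $k=0$ is trivial. If $k=1$, then $X$ is a non-contractible retract of $G_1$, so its fundamental group is free and it is not acyclic. Lemma \ref{lem:weight} with $m=0$ gives (1). From now on let $k\ge 2$.

If $\pi=\pi_1(X)$ is not free, then by the Stallings-Swan theorem $H^2(\pi;A)\ne 0$ for some $\pi$-module $A$ (see \cite[Section 2]{DKR}). This group injects into $H^2(X;A)$. Its image is killed by $p_1^*$ because $\pi_1(G_1)$ is free, so Lemma \ref{lem:weight} gives (2).

For the remaining parts suppose that $\cat(X\times S^n)\le k$. In (3) we have $k\ge 3$, since $k\le\dim(X)$. We apply Theorem \ref{thm:sections}(1) to $E=G_{k-1}$, with $c=k-1$ in (3) and $c=2k-1$ in (4), and obtain the contradiction $\cat(X)\le k-1$.

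In (5) choose a wedge of circles $B$ and a map $B\to X$ that induces an isomorphism of fundamental groups. Let $\widetilde X$ be the universal cover, and convert the evident map
$$Z=B\vee\Sigma\Omega\widetilde X\longrightarrow X$$
into a fibration. This map is bijective on $\pi_1$ and surjective on $\pi_2$, so its fibre is simply-connected. Every based map to $X$ from a circle or from a simply-connected suspension lifts to $Z$, hence there is a fibrewise map $G_1\to Z$. Let $E$ be the fibrewise join of $Z$ with $k-2$ copies of the path fibration. Then $E$ receives a fibrewise map from $G_{k-1}$, and its fibre is $(k-1)$-connected. By Theorem \ref{thm:sections}(1) it has a section. The join coordinates of this section give a cover of $X$ by $k-2$ open sets that are contractible in $X$ and one open set whose inclusion factors through $Z$. As $\cat(Z)\le 1$, we again get $\cat(X)\le k-1$.
\end{proof}

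Upper bounds will come from Iwase's criterion \cite{Iw98}, \cite{Iw02}, in which the class $h$ is a Hopf invariant in the sense of Berstein and Hilton \cite{BH}. We include the proof in order to make clear that it needs no assumptions on the fundamental group.

\begin{proposition}[Iwase]
\label{prop:Iwase}
Let $X=A\cup_\alpha e^{q+1}$, where $q\ge 2$, and let $\sigma\colon A\to G_m(X)$ be a based lifting of the inclusion, where $m\ge 1$. Regard $h=\sigma_*\alpha$ as an element of $\pi_q(F_m)$ by {\rm (G3)}. If $\Sigma^nh=0$ in $\pi_{q+n}(\Sigma^nF_m)$, then $\cat(X\times S^n)\le m+1$.
\end{proposition}
\begin{proof}
The characteristic map of the cell is a null-homotopy of $\alpha$ in $X$. It lifts to a homotopy from $\sigma\alpha$ to a map $S^q\to F_m$ that represents $h$. This homotopy extends $\sigma$ to a map $X\to X'=G_m\cup_he^{q+1}$. Let $\varphi\colon X'\to G_m\cup CF_m$ be the union of the identity and the cone on $h$, and extend $p_m$ over $CF_m$ by the constant map. Then the composition
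$$X\longrightarrow X'\stackrel{\varphi}{\longrightarrow}G_m\cup CF_m\longrightarrow X$$
is homotopic to the identity. It therefore suffices to deform $\varphi\times 1_{S^n}$ into a space of category at most $m+1$.

By (G2) we may replace $G_m\subset G_m\cup CF_m$ by the last two terms of a sequence $\ast=D_0\subset\ldots\subset D_{m+1}$, where $D_{j+1}=D_j\cup CT_j$ and $T_j\simeq F_j$. Put $Y_0=\ast$ and $Y_j=(D_{j-1}\times S^n)\cup(D_j\times\ast)$. The product of $CT$ with an $n$-disc is the cone on the join $T\ast S^{n-1}$. Hence $Y_{j+1}$ is obtained by attaching cones to $Y_j$, and $\cat(Y_{m+1})\le m+1$.

The map $\varphi\times 1$ takes all of $X'\times S^n$ except the cell $e^{q+1}\times e^n$ into $Y_{m+1}$. On that cell it is the cone on
$$h\ast 1\colon S^q\ast S^{n-1}\longrightarrow T_m\ast S^{n-1},$$
followed by the map of pairs $(C(T_m\ast S^{n-1}),T_m\ast S^{n-1})\to(D_{m+1}\times S^n,Y_{m+1})$. Since $h\ast 1=\pm\Sigma^nh$ is null-homotopic, the cell can be deformed into $Y_{m+1}$ relative to its boundary.
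\end{proof}

To compute $h$ we use canonical liftings. For a based map $u\colon\Sigma W\to X$ let $u'\colon\Sigma W\to\Sigma\Omega X\simeq G_1$ be the suspension of its adjoint. Clearly
\begin{equation}
\label{eq:prime}
p_1u'=u\qquad\text{and}\qquad(u\circ\Sigma v)'=u'\circ\Sigma v.
\end{equation}
We also write $u'$ for the composition of this map with the inclusion $G_1\to G_m$.

\begin{lemma}
\label{lem:splitting}
For $m\ge 2$ the function $x\mapsto x'$ from $\pi_*(X)$ to $\pi_*(G_m)$ is a homomorphism. It preserves Whitehead products and the action of $\pi_1(X)=\pi_1(G_m)$.
\end{lemma}
\begin{proof}
The inclusion $F_1\to F_m$ is null-homotopic, so the kernel of $(p_1)_*$ maps to zero in $\pi_*(G_m)$. Thus $(p_m)_*$ maps the image of $\pi_*(G_1)$ isomorphically onto $\pi_*(X)$, with inverse $x\mapsto x'$. That image is closed under all the operations in question, and $(p_m)_*$ preserves them.
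\end{proof}

%==========================================================================
\section{Applications}
%==========================================================================

In this section we show that the lower bounds on the dimension of a counterexample that follow from Section 2 are attained. In the first two subsections the action of the fundamental group produces a Hopf invariant that is killed by a single suspension. That the category is nevertheless large will be checked directly, so we will not need to study how the Hopf invariant depends on the lifting.

%--------------------------------------------------------------------------
\subsection{Complexes of category two}\ \\
%--------------------------------------------------------------------------

Let $P=\Sigma\RR P^2$, and let $\beta\in\pi_3(P)$ be the suspension of the covering map $S^2\to\RR P^2$. We will use the classical facts
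$$\beta\ne 0\qquad\text{and}\qquad\Sigma\beta=0.$$
To see them, recall from J.H.C. Whitehead's exact sequence \cite[Chapter XII]{Wh} that $\pi_3(P)\cong\ZZ/4$, generated by the Hopf map $\eta$ on the bottom cell. On the other hand, $\Sigma\RR P^\infty\simeq G_1(K(\ZZ/2,2))$, so $\pi_3(\Sigma\RR P^\infty)\cong\pi_3(\RR P^\infty\ast\RR P^\infty)\cong\ZZ/2$. As $\beta$ attaches the only $4$-cell of $\Sigma\RR P^\infty$, we get $\beta=2\eta$, and both facts follow.

\begin{theorem}
\label{thm:cat two}
Let $t$ be a generator of $\pi_1(S^1)$, and let
$$X=(S^1\vee P)\cup_\alpha e^4,\qquad\alpha=t\cdot\beta-\beta.$$
Then $\cat(X\times S^n)=\cat(X)=2$ for all $n\ge 1$.
\end{theorem}
\begin{proof}
Let $j\colon P\to X$ be the inclusion. Collapsing the circle kills $\alpha$, so $P$ is a retract of $X$. Thus $j\beta$ is a non-zero element of $\pi_3(X)$, and by construction $t\cdot j\beta=j\beta$.

Suppose that $\cat(X)\le 1$. Then $X$ is a homotopy retract of $G_1\simeq B\vee Y$, where $B$ is a wedge of circles and $Y$ is simply-connected. Hence some non-zero $\gamma\in\pi_3(B\vee Y)$ is fixed by an element $g\in\pi_1(B)$ of infinite order. The universal cover of $B\vee Y$ is a tree with a copy of $Y$ at each vertex, and $\gamma$ is carried by the tree together with finitely many of these copies. A suitable power $g^N$ moves this finite set of copies off itself. The map that collapses each of the remaining copies to its vertex fixes $\gamma$ and kills $g^N\gamma=\gamma$. This contradiction shows that $\cat(X)\ge 2$.

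For the upper bound consider the lifting $\sigma=(t',j')\colon S^1\vee P\to G_1$. Fundamental groups act on based homotopy classes, so we may form the difference
$$\delta=t'\cdot j'-(t\cdot j)'$$
in the group $[\Sigma\RR P^2,G_1]$. Both terms project to $t\cdot j$, hence $\delta$ comes from a map $d\colon P\to F_1$. Since $\beta$ is a suspension, (\ref{eq:prime}) gives
$$(t\cdot j)'\circ\beta=(t\cdot j\beta)'=(j\beta)'=j'\beta.$$
For the same reason precomposition with $\beta$ is a homomorphism, so
$$\delta\circ\beta=t'\cdot j'\beta-j'\beta=\sigma_*\alpha.$$
Therefore $h=d\circ\beta$ and $\Sigma h=\Sigma d\circ\Sigma\beta=0$. By Proposition \ref{prop:Iwase} we conclude that $2\le\cat(X)\le\cat(X\times S^n)\le 2$.
\end{proof}

The class $\alpha$ is the Whitehead product of $t$ and $\beta$, so $X$ is the complex described in the Introduction.

%--------------------------------------------------------------------------
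\subsection{Complexes of higher category}\ \\
%--------------------------------------------------------------------------

By Corollary \ref{cor:positive}(5), a counterexample of category $k$ and dimension $2k-2$ cannot have a free fundamental group. We will use the group $\pi=\ZZ/2\times\ZZ/2$, and denote by $\tau$ and $\rho$ the generators of its factors.

Fix $m\ge 2$. Let $K$ be the $m$-skeleton of $\RR P^\infty\times\RR P^\infty$ with the product cell structure, and let $a\in\pi_m(K)$ be the attaching map of the cell $e^m\times e^1$. The universal cover $\widetilde K$ is $(m-1)$-connected, so $\pi_m(K)\otimes\FF_2=H_m(\widetilde K;\FF_2)$.

\begin{lemma}
\label{lem:not a norm}
Let $g\colon K\to K$ be a based map that induces the identity on $\pi_1(K)=\pi$, and let $c=g_*a$. Then the Whitehead product $[c,\tau c]$ is not of the form $z\pm\tau z$ with $z\in\pi_{2m-1}(K)$.
\end{lemma}
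\begin{proof}
All cellular differentials of $\RR P^\infty\times\RR P^\infty$ vanish mod $2$, so the inclusion of $K$ is injective on mod $2$ homology. Its composition with $g$ is homotopic to the inclusion, hence $g$ induces the identity on $H_*(K;\FF_2)$. The module $\FF_2[\pi]$ has a finite filtration on whose quotients $\pi$ acts trivially. By the Five-lemma, $g$ induces a $\pi$-equivariant automorphism of $H_m(K;\FF_2[\pi])=H_m(\widetilde K;\FF_2)$.

Let $e_{i,j}$ be a lift of the cell $e^i\times e^j$ to $S^\infty\times S^\infty$. Up to a deck transformation, $a$ is represented mod $2$ by the cellular cycle $(1+\tau)e_{m-1,1}+(1+\rho)e_{m,0}$. Multiplication by $1+\tau$ gives the cycle $(1+\tau)(1+\rho)e_{m,0}$, which is non-zero in $H_m(\widetilde K;\FF_2)$ because $\dim(\widetilde K)=m$. It follows that $(1+\tau)c$ is non-zero mod $2$ as well. Choose $u\in H^m(\widetilde K;\FF_2)$ with
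$$u(c)+u(\tau c)=1,$$
and put $v=\tau^*u$.

For $z\in\pi_{2m-1}(K)=\pi_{2m-1}(\widetilde K)$ the classes $u$ and $v$ extend uniquely over $\widetilde K\cup_ze^{2m}$. Let $\psi(z)\in\FF_2$ be the value of their cup product on the cell $e^{2m}$. As for the classical Hopf invariant, $\psi$ is a homomorphism, and the cohomology ring of $S^m\times S^m$ gives
$$\psi[x,y]=u(x)v(y)+u(y)v(x)\qquad\text{for }x,y\in\pi_m(K).$$
The deck transformation $\tau$ interchanges $u$ and $v$, and the cup product is commutative mod $2$. Thus $\psi(\tau z)=\psi(z)$ and $\psi(z\pm\tau z)=0$. On the other hand, $\psi[c,\tau c]=u(c)^2+u(\tau c)^2=1$.
\end{proof}

We now add a sphere and a cell that force $[a,\tau a]$ to be of the excluded form.

\begin{theorem}
\label{thm:higher cat}
Let $\iota\in\pi_{2m-1}(K\vee S^{2m-1})$ be the class of the sphere, and let
$$X=(K\vee S^{2m-1})\cup_\alpha e^{2m},\qquad\alpha=[a,\tau a]-\iota-(-1)^m\tau\iota.$$
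Then $\cat(X\times S^n)=\cat(X)=m+1$ for all $n\ge 1$.
\end{theorem}
\begin{proof}
Suppose that $\cat(X)\le m$. Then the classifying map $X\to K(\pi,1)$ lifts to $G_m(K(\pi,1))$. By (G2) this space has the homotopy type of an $m$-dimensional complex, since $\Omega K(\pi,1)\simeq\pi$ is discrete. Cellular approximation gives a based map $g\colon X\to K$ that induces the identity on $\pi$. With $c=g_*a$ and $z=g_*\iota$ the relation $g_*\alpha=0$ reads $[c,\tau c]=z+(-1)^m\tau z$, contrary to Lemma \ref{lem:not a norm}. Hence $\cat(X)\ge m+1$.

Since $F_m$ is $(m-1)$-connected, the inclusion of $K$ has a based lifting $\sigma\colon K\to G_m(X)$. We can write $\sigma_*a=a'+f$ with $f\in\pi_m(F_m)$, and then $\sigma_*(\tau a)=\tau a'+\tau f$. The class $\tau f$ also lies in the kernel of $(p_m)_*$, and so does $[a',\tau f]$. We may therefore extend the lifting over the sphere by
$$\sigma_*\iota=\iota'+[a',\tau f].$$
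As $\alpha$ vanishes in $X$, Lemma \ref{lem:splitting} gives $[a',\tau a']-\iota'-(-1)^m\tau\iota'=0$. Using this relation, together with $\tau^2=1$ and $[x,y]=(-1)^m[y,x]$ for classes of degree $m$, we compute
\begin{align*}
\sigma_*\alpha&=[a'+f,\tau a'+\tau f]-\iota'-[a',\tau f]-(-1)^m\big(\tau\iota'+[\tau a',f]\big)\\
&=[f,\tau a']-(-1)^m[\tau a',f]+[f,\tau f]\\
&=[f,\tau f].
\end{align*}
Thus $h$ is a Whitehead product in $F_m$, and $\Sigma h=0$. By Proposition \ref{prop:Iwase} we have $m+1\le\cat(X)\le\cat(X\times S^n)\le m+1$.
\end{proof}

Together with the results of Section 2, the two constructions settle the problem for every value of the category.

\begin{theorem}
\label{thm:main}
Every connected CW-complex of dimension at most three satisfies Ganea's conjecture. For every $k\ge 2$ the least dimension of a counterexample of category $k$ is
$$\max\{4,\,2k-2\},$$
and it is attained by a finite complex $X$ such that $\cat(X\times S^n)=\cat(X)$ for all $n\ge 1$.
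\end{theorem}
\begin{proof}
By Corollary \ref{cor:positive}(1) a counterexample has category $k\ge 2$. If $k=2$, then its fundamental group is free by part (2), and so its dimension is at least four by part (5). If $k\ge 3$, then its dimension is at least $2k-2\ge 4$ by part (3). These bounds are attained in Theorem \ref{thm:cat two} and in Theorem \ref{thm:higher cat} with $m=k-1$.
\end{proof}

%--------------------------------------------------------------------------
\subsection{Simply-connected complexes and manifolds}\ \\
%--------------------------------------------------------------------------

A counterexample of dimension seven was first given in \cite{SR}, by exploiting the divisibility of a suspended Hopf invariant. To keep the paper self-contained we record a short simply-connected example based on their idea. We claim no novelty for it.

Let $P=\Sigma W$, where $W=S^1\cup_4e^2$, and let $\eta\in\pi_3(P)$ be the Hopf map on the bottom cell. Let $\theta=\eta_3\eta_4\eta_5$ be the element of order two in $\pi_6(S^3)\cong\ZZ/12$. It is a suspension, and $\Sigma^2\theta=4\nu$ for a suspension class $\nu\in\pi_8(S^5)$, see \cite[Chapter V]{Toda}.

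\begin{proposition}
\label{prop:seven}
The complex $X=P\cup_{\eta\theta}e^7$ satisfies $\cat(X\times S^n)=\cat(X)=2$ for all $n\ge 2$.
\end{proposition}
\begin{proof}
Let $j\colon P\to X$ be the inclusion, and take $\sigma=j'$. Then $\sigma_*\eta=(j\eta)'+h_0$, where $h_0$ generates $\pi_3(F_1)\cong\ZZ/4$ because the Hopf map has Hopf invariant one. Since $\theta$ is a suspension and $j\eta\theta=0$, we get $h=\sigma_*(\eta\theta)=h_0\theta$. Hence $\Sigma^2h=(4\Sigma^2h_0)\circ\nu=0$, and Proposition \ref{prop:Iwase} gives $\cat(X\times S^n)\le 2$ for $n\ge 2$.

A section of $p_1$ would agree with $\sigma$ on the bottom cell up to homotopy, as $p_1$ is bijective on $\pi_2$. This would force $h_0\theta=0$, so it remains to show that $h_0\theta\ne 0$. The map $\Omega P\to\Omega X$ is a $5$-equivalence of connected spaces, so $F_1(P)\to F_1(X)$ is a $7$-equivalence (see \cite[Proposition 2.7]{Pav}). Two evaluations give a map $F_1(P)\simeq\Sigma\Omega P\wedge\Omega P\to W\wedge P$. The space $W\wedge P$ is the cofibre of $4\cdot 1_{\Sigma P}$, and the identity of the mod $4$ Moore space $\Sigma P$ has order four, so $W\wedge P$ retracts onto $\Sigma P$. All these maps are bijective on $\pi_3$. It is therefore enough to see that $\theta$ survives in $\pi_6(\Sigma P)$.

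By Gray \cite{Gray}, the homotopy fibre of the pinch map $\Sigma P\to S^4$ has $8$-skeleton $S^3\cup_{[\iota_3,4\iota_3]}e^6\simeq S^3\vee S^6$. Consider the connecting homomorphism
$$\pi_7(S^4)=\ZZ\oplus\Sigma\pi_6(S^3)\longrightarrow\pi_6(S^3)\oplus\ZZ.$$
It sends $\Sigma x$ to $\pm 4x$. It sends elements of infinite order to elements of infinite order, since $\pi_6(\Sigma P)$ is finite. Thus the kernel of $\pi_6(S^3)\to\pi_6(\Sigma P)$ is $4\pi_6(S^3)$, which has order three and does not contain $\theta$.
\end{proof}

The second part of Theorem \ref{thm:sections} shows that this dimension cannot be lowered.

\begin{theorem}
\label{thm:simply connected}
Every simply-connected CW-complex $X$ with $\dim(X)\le 6$ and with finitely generated $\pi_2(X)$ satisfies Ganea's conjecture. Consequently, the least dimension of a simply-connected finite counterexample is seven.
\end{theorem}
\begin{proof}
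By parts (1) and (4) of Corollary \ref{cor:positive} we may assume that $\cat(X)=2$. The fibre $F_1$ is $2$-connected, the group $\pi_3(F_1)\cong\pi_2(X)\otimes\pi_2(X)$ is finitely generated, and $G_1$ is a suspension. If $\cat(X\times S^n)\le 2$, then $p_1$ has a section by Theorem \ref{thm:sections}(2), which is a contradiction. The last statement follows from Proposition \ref{prop:seven}.
\end{proof}

For manifolds, Poincar\'e duality excludes examples like those in Theorems \ref{thm:cat two} and \ref{thm:higher cat} in dimensions four and five. The three-dimensional case of the following statement is known, see \cite{OR}.

\begin{corollary}
Every closed connected manifold $M$ of dimension at most five satisfies Ganea's conjecture.
\end{corollary}
\begin{proof}
Let $k=\cat(M)$. The cases $k\le 1$ and $k\ge 4$ are covered by parts (1) and (3) of Corollary \ref{cor:positive}.

If $k=2$, we may assume by part (2) that $\pi_1(M)$ is free. As $M$ is not a homotopy sphere, it has a non-zero cohomology class of degree strictly between $0$ and $\dim(M)$, with coefficients in $\FF_2$ if $\pi_1(M)\ne 1$, and in some prime field otherwise. Poincar\'e duality gives a non-zero product of two classes of positive degree. It vanishes on $G_1$, so Lemma \ref{lem:weight} applies.

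If $k=3$ and $\pi_1(M)$ is free, we use part (5). If $k=3$ and $\pi_1(M)$ is not free, then Dranishnikov, Katz and Rudyak \cite[proof of Theorem 4.1]{DKR} construct a non-zero class with local coefficients whose category weight is at least three. Such a class vanishes on $G_2$, and Lemma \ref{lem:weight} applies again.
\end{proof}

Iwase \cite{Iw02}, \cite{Iw03} constructed closed manifolds of dimension sixteen that violate the conjecture. We have not been able to close this gap.

{\bf Question:} What is the least dimension of a closed manifold that is a counterexample to Ganea's conjecture?

\end{document}
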